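\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dss}{\dim_{ss}}

\title{A short proof of Crisp's theorem on the CAT(0) dimension\\ of Bestvina--Brady groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crisp proved that if the Bestvina--Brady group of a finite connected flag $2$-complex $K$ acts properly and semi-simply on a $2$-dimensional CAT(0) space, then $K$ carries a nonpositively curved piecewise Euclidean metric. We give a short proof which needs no information about how the periodic flats of the action meet one another. A circuit of length less than $2\pi$ in a vertex link would produce a singular disc that protrudes from the convex hull of its boundary, and dimension two forbids this. The same argument proves Crisp's refinement of his theorem.

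\medskip
\noindent\textbf{AMS Classification}\quad 20F67; 57M20

\noindent\textbf{Keywords}\quad CAT(0) dimension, Bestvina--Brady group, link condition, convex hull
\end{abstract}

For a group $\Gamma$, let $\dss(\Gamma)$ be the least covering dimension of a complete CAT(0) space that admits a proper action of $\Gamma$ by semi-simple isometries, or $\infty$ if there is no such space. This \emph{CAT(0) dimension} can be finite and yet exceed the geometric dimension, as Brady and Crisp \cite{BC} and Bridson \cite{Bri} discovered. Crisp \cite{Cr} then studied it for the groups $\Gamma_K$ which Bestvina and Brady \cite{BB} attach to finite flag complexes $K$. When $K$ is an acyclic $2$-complex, $\Gamma_K$ has cohomological dimension $2$, and such groups were proposed as counterexamples to the Eilenberg--Ganea Conjecture. (A counterexample to that conjecture has recently been announced \cite{O}. It plays no role here.)

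Crisp's main result, Theorem \ref{main} below, says that for a connected flag $2$-complex $K$ one can have $\dss(\Gamma_K)=2$ only if $K$ can be given nonpositive curvature. Translation lengths provide a candidate metric on $K$, and the whole difficulty is to check the link condition. Two arguments for this appear in \cite{Cr}, and we know of no others. Both start from the fact that the minset of a hyperbolic isometry in dimension two is the product of a line and an $\mathbb R$-tree \cite[Lemma 3.2]{Bri}. The actions of free subgroups on these trees are used to find the relative positions of neighbouring flats. The first argument goes on to construct a geodesic polygon through the flats and compute its angles. The second, for complete spaces, appeals to the CAT(1) property of the Tits boundary.

We keep Crisp's metric and replace the verification of the link condition. A circuit in a link gives a cycle of flat sectors, which we join up into a singular plane. If the angles add up to less than $2\pi$, two chords in this plane bound a disc whose boundary lies in a convex set far away from the apexes of the sectors. But in dimension two, a point covered just once by a disc must lie in every convex set containing the boundary. Trees, free subgroups, Alexandrov angles and the boundary at infinity all disappear from the proof. What remains is the Flat Torus Theorem, convexity of distance, and the textbook theorem on extending maps to spheres. The only group theory is counting exponents.

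The two ideas used in Section \ref{geometry} have precedents. Uniqueness of fillings in the top dimension underlies the support sets of Kleiner and Leeb \cite{KL} and of Bestvina, Kleiner and Sageev \cite{BKS}. The lower density bound in \cite[Section 3]{BKS}, for proper piecewise Euclidean complexes, is a close relative of Lemma \ref{sectors}. So are the theorems of Ricks \cite{R} and of Lytchak and Stadler \cite{LS} that suitable subsets of $2$-dimensional CAT(0) spaces are intrinsically CAT(0). Our argument with two chords is a coarse form of the classical fact that a polyhedral saddle surface has cone angles at least $2\pi$. Burago and Ivanov \cite[Section 4]{BI} similarly play two shortest paths around a cone point against a convex function. We use none of these results.

\section{Discs and sectors in CAT(0) spaces}\label{geometry}

Throughout, $X$ is a CAT(0) space of covering dimension at most $2$. It need not be complete or locally compact. Geodesics in $X$ are unique and vary continuously with their endpoints, and each function $d(x,\cdot)$ is convex \cite[II.1.4, II.2.2]{BH}. In particular, a map of a sphere into a convex set $Z\subset X$ extends to a map of the ball into $Z$, by \emph{coning} along geodesics from any point of $Z$.

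The dimension hypothesis is used once, through the following fact \cite[Theorem VI.4]{HW}: \emph{if $Y$ is a compact metric space of dimension at most $2$, then every continuous map from a closed subset of $Y$ to $S^2$ extends continuously over $Y$.}

Call $q$ a \emph{simple point} of a continuous map $f$ if $f$ is injective near $q$ and $f^{-1}(f(q))=\{q\}$.

\begin{lem}\label{hull}
Let $f\colon B\to X$ be a continuous map of a closed $2$-disc, and let $q$ be a simple point in the interior of $B$. Then every convex set $Z\subset X$ that contains $f(\partial B)$ contains $f(q)$.
\end{lem}

\begin{proof}
Suppose $f(q)\notin Z$. Regard $B$ as a hemisphere of $S^2$, and extend $f$ over the other hemisphere by coning inside $Z$. The point $q$ remains simple. Let $U$ be an open neighbourhood of $q$ on which $f$ is injective. The compact set $f(S^2\setminus U)$ misses $f(q)$, so it misses $f(V)$ for a small round open disc $V\subset U$ about $q$. Thus no point of $V$ shares its image with another point of $S^2$.

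The degree one map $c\colon S^2\to S^2$ that collapses $S^2\setminus V$ to a point therefore factors as $c=\bar c\circ f$. Here $\bar c\colon f(S^2)\to S^2$ is continuous, because $f\colon S^2\to f(S^2)$ is a quotient map. Cone again to extend $f$ over the $3$-ball. The image $Y$ of the ball is compact and has dimension at most $2$, so $\bar c$ extends over $Y$. Now $\bar c\circ f$ extends $c$ over the $3$-ball, which is impossible for a map of degree one.
\end{proof}

Let $Q_1,\dots,Q_m\subset X$ be isometrically embedded closed Euclidean sectors, with $m\geq3$ and indices read mod $m$. Say that $Q_i$ has apex $p_i$, angle $\theta_i\in(0,\pi)$, and sides the unit speed rays $\alpha_i$ and $\beta_i$. We call this a \emph{cycle of sectors} if, for some constant $\delta$,
\[
d(\beta_{i-1}(t),\alpha_i(t))\leq\delta\qquad\text{for all $i$ and all $t\geq0$.}
\]
Let $S_i$ be the union of the segments $[\beta_{i-1}(t),\alpha_i(t)]$ for $t\geq0$. Let $P$ be the compact set obtained by coning the closed geodesic polygon $p_1p_2\cdots p_m$ to $p_1$. All these sets are allowed to intersect one another.

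\begin{lem}\label{sectors}
Suppose that, in a cycle of sectors, some interior point $q$ of $Q_1$ lies in none of the sets $Q_2,\dots,Q_m$, $S_1,\dots,S_m$, $P$. Then $\Theta=\theta_1+\dots+\theta_m\geq2\pi$.
\end{lem}

\begin{proof}
In a plane $E$, take a regular $m$-gon and erect a half-strip $[0,1]\times[0,\infty)$ on the outside of each side. This leaves a wedge at each corner, as in Figure \ref{plane}. Define a continuous map $f\colon E\to X$ as follows. The $i$th wedge is identified with $Q_i$. In the half-strip preceding it, the \emph{rung} $[0,1]\times\{t\}$ is sent linearly onto $[\beta_{i-1}(t),\alpha_i(t)]$. The $m$-gon is sent onto $P$ by coning. By hypothesis $q$ is a simple point of $f$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62]
\fill[gray!20] (-.6,-3.8) rectangle (.6,3.8);
\fill[gray!20] (-3.8,-.6) rectangle (3.8,.6);
\fill[gray!45] (-.6,-.6) rectangle (.6,.6);
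\foreach \s in {-.6,.6}{\draw (\s,-3.8)--(\s,3.8); \draw (-3.8,\s)--(3.8,\s);}
\draw[very thick] (2.6,2.6)--(.6,2)--(-.6,2)--(-2,.6)--(-2,-.6)--(-2.6,-2.6)
  --(-.6,-2)--(.6,-2)--(2,-.6)--(2,.6)--cycle;
\fill (2.6,2.6) circle (3pt) node[above]{$x$};
\fill (-2.6,-2.6) circle (3pt) node[below]{$y$};
\fill (1.1,1.2) circle (3pt) node[right]{$q$};
\node at (0,0) {$P$};
\node at (3.2,0) {$S_1$}; \node at (0,3.2) {$S_2$};
\node at (-3.2,0) {$S_3$}; \node at (0,-3.2) {$S_4$};
\node at (3.5,1.7) {$Q_1$}; \node at (-2.6,2.6) {$Q_2$};
\node at (-3.5,-1.7) {$Q_3$}; \node at (2.6,-2.6) {$Q_4$};
\end{tikzpicture}
\caption{The plane $E$ for $m=4$, labelled by images. The thick curve is $\partial B$.}
\label{plane}
\end{figure}

Suppose $\Theta<2\pi$. Collapsing the $m$-gon and each rung to a point turns $E$ into the Euclidean cone of angle $\Theta$ made by gluing the $Q_i$ side to side. Cut this cone into two sectors of angle $\Theta/2<\pi$, along two rays that are not sides of any $Q_i$. Let $x$ and $y$ be the points on these rays at distance $R$ from the apex. In each half of the cone, the chord from $x$ to $y$ has length $2R\sin(\Theta/4)$ and lies at distance $R\cos(\Theta/4)$ from the apex.

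Lift the two chords to $E$, inserting a rung wherever they pass from one $Q_i$ to the next. The resulting arcs bound a disc $B\subset E$, whose interior contains $q$ when $R$ is large. Each arc maps to a path from $x$ to $y$ in $X$ of length at most $2R\sin(\Theta/4)+m\delta$. Hence $f(\partial B)$ lies in the convex set
\[
Z=\{z\in X:\ d(z,x)+d(z,y)\leq 2R\sin(\Theta/4)+m\delta\}.
\]
On the other hand, each of $x,y$ is at distance $R$ from one of the $p_i$, so
\[
d(q,x)+d(q,y)\geq 2R-2\max_i d(q,p_i).
\]
Since $\sin(\Theta/4)<1$, we have $q\notin Z$ for large $R$. This contradicts Lemma \ref{hull}.
\end{proof}

\section{Application to Bestvina--Brady groups}

Let $K$ be a flag complex. The right-angled Artin group $A_K$ is generated by the vertices of $K$, subject to the relations that adjacent vertices commute. For a vertex $v$, let $e_v\colon A_K\to\Z$ be the exponent sum of $v$. The \emph{Bestvina--Brady group} $\Gamma_K$ is the kernel of $\sum_v e_v$. For a $2$-simplex $\sigma=\{u,v,w\}$, let $\Gamma_\sigma\leq\Gamma_K$ be the abelian group generated by the elements $s^{-1}t$ with $s,t\in\sigma$. The homomorphisms $e_u$ and $e_v$ show that it is free abelian with basis $w^{-1}u,\ w^{-1}v$.

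An isometry $g$ is \emph{semi-simple} if its translation length $\ell(g)=\inf_x d(x,gx)$ is attained. An action is \emph{proper} if every point $p$ is the centre of a ball, of radius $r>0$ say, that is moved off itself by all but finitely many group elements \cite[I.8.2]{BH}. It follows that only finitely many elements send $p$ into a given compact set $D$. Indeed, cover $D$ by finitely many sets of diameter less than $r$. If $gp$ and $g'p$ lie in the same one, then $g^{-1}g'$ moves $p$ by less than $r$.

We need the following part of the Flat Torus Theorem \cite[II.7.1]{BH}: \emph{if $\Z^2$ acts properly by semi-simple isometries on a CAT(0) space, then it acts as a lattice of translations on some invariant isometrically embedded Euclidean plane, each element $g$ translating by the distance $\ell(g)$.}

\begin{thm}[Crisp {\cite[Theorem 2.1]{Cr}}]\label{main}
Suppose that $K$ is a finite connected flag complex of dimension $2$, and that $\Gamma_K$ has a proper action by semi-simple isometries on a CAT(0) space $X$ of dimension at most $2$. Then $K$ carries a complete, nonpositively curved, piecewise Euclidean metric. In particular $K$ is aspherical.
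\end{thm}

\begin{proof}
For each $2$-simplex $\sigma=\{u,v,w\}$, fix a plane $\Pi_\sigma$ for $\Gamma_\sigma$ as above, and a point $p_\sigma\in\Pi_\sigma$. The points $p_\sigma$, $w^{-1}u\,p_\sigma$ and $w^{-1}v\,p_\sigma$ span a nondegenerate Euclidean triangle with side lengths $\ell(w^{-1}u)$, $\ell(w^{-1}v)$ and $\ell(u^{-1}v)$. So we may make every $2$-simplex Euclidean by giving each of its edges $\{s,t\}$ the length $\ell(s^{-1}t)$. Any remaining edges of $K$ get length $1$. The angle of $\sigma$ at $w$ is then the angle between the translation vectors of $w^{-1}u$ and $w^{-1}v$ in $\Pi_\sigma$.

As $K$ is finite and connected, this defines a complete geodesic metric \cite[I.7.19]{BH}. It is nonpositively curved provided that every embedded circuit in every vertex link has length at least $2\pi$ \cite[II.5.2, II.5.6]{BH}. In that case $K$ is aspherical by the Cartan--Hadamard Theorem \cite[II.4.1]{BH}.

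Let $v_1,\dots,v_m$ be an embedded circuit in the link of a vertex $w$, and put
\[
a_i=w^{-1}v_i,\qquad \sigma_i=\{w,v_i,v_{i+1}\},\qquad p_i=p_{\sigma_i}.
\]
Let $Q_i\subset\Pi_{\sigma_i}$ be the sector with apex $p_i$ whose sides $\alpha_i$ and $\beta_i$ point in the translation directions of $a_i$ and $a_{i+1}$. The length of the circuit is the sum of the angles of the $Q_i$. The isometry $a_i$ shifts both $\beta_{i-1}$ and $\alpha_i$ along themselves by $\ell(a_i)$. Hence $d(\beta_{i-1}(t),\alpha_i(t))$ is periodic in $t$, and the $Q_i$ form a cycle of sectors. It remains to find a point $q$ as in Lemma \ref{sectors}.

Each set that $q$ has to avoid lies in $HD$ for some compact $D\subset X$ and some subgroup $H$. For $P$ take $H=1$, for $S_i$ take $H=\langle a_i\rangle$, and for $Q_j$ with $j\neq1$ take $H=\Gamma_{\sigma_j}$. In every case the generators of $H$ omit some vertex $v$ of $\sigma_1$, so that $e_v(H)=0$. By contrast, the element $g=a_1a_2=w^{-2}v_1v_2$ has $e_v(g)\neq0$ for all three vertices $v$ of $\sigma_1$.

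If $g^np_1\in hD$ with $h\in H$, then $h^{-1}g^n$ is one of the finitely many elements that send $p_1$ into $D$. Since $e_v(h^{-1}g^n)=n\,e_v(g)$, this happens for only finitely many $n$. So for large $n$ the interior point $q=g^np_1$ of $Q_1$ avoids all the required sets. By Lemma \ref{sectors}, the circuit has length at least $2\pi$.
\end{proof}

The group $A_K$ acts freely and cocompactly, hence semi-simply, on a $3$-dimensional CAT(0) cube complex \cite{BB}. As in \cite{Cr}, we obtain the following.

\begin{cor}
If a finite connected flag $2$-complex $K$ has no nonpositively curved piecewise Euclidean metric, then $\dss(\Gamma_K)=3$.
\end{cor}

Crisp's examples are flag triangulations of the spine of the Poincar\'e homology sphere and of the dunce hat.

\section{The refined form of Theorem \ref{main}}

Given a piecewise Euclidean metric on $K$, Crisp defines a metric graph $L(K)$ whose vertices are the oriented edges of $K$. For each $2$-simplex $\sigma=\{u,v,w\}$ and each choice of corner $w$, one edge joins $(w,u)$ to $(w,v)$ and another joins $(u,w)$ to $(v,w)$. Both have length equal to the angle of $\sigma$ at $w$. Thus every $2$-simplex contributes a hexagon, and $L(K)$ contains a copy of every vertex link of $K$.

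The next result is \cite[Theorem 3.1]{Cr}. It is proved there for complete $X$ by means of the Tits boundary, with an indication of how completeness might be removed. The argument above covers it with one extra observation.

\begin{thm}[Crisp]
Under the hypotheses of Theorem \ref{main}, there is a piecewise Euclidean metric on $K$ for which every embedded circuit in $L(K)$ has length at least $2\pi$.
\end{thm}

\begin{proof}
Use the same metric, and label the vertex $(u,v)$ of $L(K)$ by $u^{-1}v$. Let $a_1,\dots,a_m$ be the labels around an embedded circuit, and let $\sigma_i$ be the $2$-simplex that contributes the edge from $a_i$ to $a_{i+1}$. Define $p_i$ and $Q_i$ as before. Again the $Q_i$ form a cycle of sectors whose angles add up to the length of the circuit. Moreover $g=a_1a_2$ has the form $(w^{-2}uv)^{\pm1}$, where $\sigma_1=\{u,v,w\}$. So, exactly as before, the point $q=g^np_1$ with $n$ large avoids $P$, every $S_i$, and every $Q_j$ with $\sigma_j\neq\sigma_1$.

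It may now happen that $\sigma_j=\sigma_1$ for some $j\neq1$. The translation directions of the six labels on the hexagon of $\sigma_1$ divide $\Pi_{\sigma_1}$ into six sectors with apex $p_1$, one for each edge of the hexagon. As the circuit is embedded, $Q_j$ and $Q_1$ are two different sectors among these six. Hence $Q_j$ misses the interior of $Q_1$, and Lemma \ref{sectors} applies.
\end{proof}

\end{document}
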